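# Update Efficiency over Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The update efficiency of a code is the number of coded symbols that must be rewritten when one message bit changes. Logarithmic update efficiency is known to suffice at every rate below capacity on the binary erasure and binary symmetric channels. The optimal constant has been unknown, and Mazumdar, Chandar and Wornell asked whether nonlinear codes need the logarithm at all on the erasure channel. We settle both questions for every discrete memoryless channel. For $k$ message bits, error probability $\varepsilon$ and any fixed positive rate below capacity, the optimal update efficiency is $\log(k/\varepsilon)/D^*$ up to an additive $O(\log\log(k/\varepsilon))$, where $D^*$ is the largest Chernoff information between two channel inputs. When up to $u$ bits change together, the limit is $u\log(k/u)/D^*$. Bounded update efficiency is possible exactly when the zero-error capacity is positive.

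## I. Introduction

Stored data must be protected against noise, and it must also be edited. These requirements conflict: protection asks that codewords be far apart, while cheap editing asks that neighboring messages have nearby codewords. The cost of editing is measured by the *update efficiency*, the largest number of coded symbols affected by a change in one message bit.

Anthapadmanabhan, Soljanin and Vishwanath [2] showed that logarithmic update efficiency is compatible with the capacity of the binary erasure channel (BEC). Mazumdar, Chandar and Wornell [3] extended this to the binary symmetric channel (BSC). They also proved logarithmic lower bounds for linear codes on the BEC and for all codes on the BSC. Their constants do not match, and they left open whether nonlinear codes of positive rate need logarithmic update efficiency on the BEC.

Our approach comes from the work of Ahn, Lee and Suh [1] on community recovery in hypergraphs. There, exact recovery is governed by two separate constraints. One is channel capacity. The other is that no single label can be flipped without being noticed, and for this event both the Chernoff bound and the union bound over labels are essentially tight. We show that this principle holds for every encoder, and that it determines the optimal update efficiency.

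### A. Main contributions

For a discrete memoryless channel with largest pairwise Chernoff information $D^*$, and any fixed positive rate below capacity, we prove the following.

- (Single-bit updates) The limit is $\log(k/\varepsilon)/D^*$, up to a doubly logarithmic term. It is attained with efficient encoding and decoding, and by linear codes on binary-input symmetric channels.
- (Multi-bit updates) If up to $u\le k^{1-\Omega(1)}$ bits change, the limit for vanishing error is $(1+o(1))\,u\log(k/u)/D^*$.
- (Zero-error channels) If $D^*=\infty$, a constant suffices.

**Table I. Summary of main results.** Entries are coefficients of $\log k$, for single-bit updates and vanishing error.

| Channel and codes | Lower bound in [3] | Exact limit |
|---|---|---|
| BEC($p$), linear | $1/(2\log\frac1p)$ | $1/\log\frac1p$ |
| BEC($p$), arbitrary | open | $1/\log\frac1p$ |
| BSC($p$), arbitrary | $1/\log\frac{1-p}{p}$ | $1/\log\frac{1}{2\sqrt{p(1-p)}}$ |
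| Any channel, arbitrary | not treated | $1/D^*$ |

### B. Related work

*1) Update-efficient codes:* The closest work is [3], and we know of no later improvement of its lower bounds. Its construction has coefficient proportional to the reciprocal of an error exponent, which diverges as the rate approaches capacity. The true coefficient does not depend on the rate.

*2) Sparse generator matrices:* Capacity-achieving linear codes with sparse generator matrices are studied in [4], [5]. For random parity measurements of degree $d$, it is shown in [1] that positive rate is possible if and only if $d=\Omega(\log k)$. These results concern particular linear constructions or ensembles.

*3) Techniques:* Our converse bounds the error by pairwise tests on a hypercube, as in Assouad's lemma [7], using an orientation of the kind introduced for one-inclusion graphs in [8]. Passing from a decoder to a list decoder goes back to the blowing-up method [9]. Our version uses a sequential coupling in the style of Marton [10] and is related to converses by reverse hypercontractivity [11]. Steering a product measure through a random subset of its coordinates appears in [12]. The multi-bit converse uses the Friedgut–Kalai–Naor theorem [13]. Our construction combines orthogonal checks [14] with the estimate-and-refine scheme familiar from community recovery [1], [6].

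### C. Paper organization

Sec. II gives the model and Sec. III the results. Secs. IV, V and VI prove the three theorems, and Sec. VII lists open problems. The lemmas are proved in the Appendix.

### D. Notations

Logarithms are natural unless marked otherwise, and rates are in bits. We write $d_H$ for Hamming distance, $e_i$ for the $i$th unit vector and $D(\cdot\|\cdot)$ for KL divergence. For distributions on a finite set, let
$$\mathrm{ov}(P,Q)=\sum_z\min\{P(z),Q(z)\},\qquad \mathrm{BC}(P,Q)=\sum_z\sqrt{P(z)Q(z)}.$$
The overlap $\mathrm{ov}$ is jointly concave and supermultiplicative over products. The affinity $\mathrm{BC}$ is multiplicative and cannot decrease under a channel. They satisfy $\frac12\mathrm{BC}^2\le\mathrm{ov}\le\mathrm{BC}$.

We also use the method of types [17]. There are at most $(m+1)^{|\mathcal Y|}$ types on $\mathcal Y^m$. Under $P^{\otimes m}$, the class of type $Q$ has probability between $(m+1)^{-|\mathcal Y|}e^{-mD(Q\|P)}$ and $e^{-mD(Q\|P)}$.

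## II. Update-efficient codes

Fix a channel $W$ with finite input alphabet $\mathcal A$, finite output alphabet $\mathcal Y$ and capacity $C>0$. Let $W_a$ be the output law on input $a$, and put $W_c=\bigotimes_jW_{c_j}$ for a word $c$. Let $w$ be the least positive transition probability. Define
$$D^*:=\max_{a,a'\in\mathcal A}\ \min_Q\ \max\{D(Q\|W_a),\,D(Q\|W_{a'})\}.$$
The inner minimum is the Chernoff information of the pair, and $D^*>0$. We have $D^*=\infty$ exactly when two inputs share no output, that is, when the zero-error capacity is positive. We call $W$ *symmetric* if $\mathcal A=\{0,1\}$ and $W_1(y)=W_0(\pi(y))$ for an involution $\pi$.

An encoder is any map $f:\{0,1\}^k\to\mathcal A^n$, and its rate is $k/n$. Let $P_e(f)$ be the error probability of the best decoder for a uniform message, and let $P_c=1-P_e$. Following [3], define
$$t_u(f):=\max\{d_H(f(x),f(x')):d_H(x,x')\le u\}.$$
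The update efficiency is $t_1(f)$. Let $t^*(k,R,\varepsilon)$ be its minimum over encoders of rate at least $R$ with $P_e\le\varepsilon$.

### A. Connection to community recovery

View message bits as labels and coded symbols as measurements. The converse in [1] deletes labels until the remaining ones share no measurement, so that their flips become independent events.

For a nonlinear encoder, no such subset need exist. For example, assign $r$ positions to each of the $2^k$ messages, and write ones only in the positions of the actual message. All flips then affect a common set of positions. On BEC($p$) this code has $t_1=2r$ and $P_e\le p^r$, for every $k$. Hence a converse for the BEC must use some restriction on the block length.

## III. Main results

### A. The single-bit case

**Theorem 1.** *Suppose $D^*<\infty$ and fix $0<R<C$. Uniformly over $\exp(-k^{1/10})\le\varepsilon\le1/2$, as $k\to\infty$,*
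$$t^*(k,R,\varepsilon)=\frac{\ell+O(\log\ell)}{D^*},\qquad \ell:=\log\frac k\varepsilon. \tag{1}$$
*The upper bound is attained with encoding and decoding time $k\,\mathrm{poly}(\ell)$, and by linear codes if $W$ is symmetric. Moreover, there is $K=K(W)$ such that every encoder of any length with $t_1(f)\le t$, where $t\ge1$, satisfies*
$$P_e\ \ge\ \frac{P_c}{\log(2/P_c)}\cdot\frac{k\,e^{-D^*t}}{(t+2)^K\log(k+n)}. \tag{2}$$

*Proof:* See Sec. IV. ∎

Inequality (2) answers the question of [3]. Suppose $\log n=k^{o(1)}$ and $t\le(1-\gamma)\log k/D^*$ for a fixed $\gamma>0$. Then $P_c\le k^{-\gamma+o(1)}$, so the error probability tends to one. The example in Sec. II-A shows that the dependence on $n$ cannot be dropped.

The same cost is paid by almost every update.

**Corollary 1.** *Suppose $D^*<\infty$, $\log n=k^{o(1)}$ and $P_e\to0$. For each fixed $\gamma\in(0,1)$, all but a vanishing fraction of the pairs $(x,i)$ satisfy $d_H(f(x),f(x\oplus e_i))>(1-\gamma)\log k/D^*$.*

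### B. The multi-bit case

**Theorem 2.** *Suppose $D^*<\infty$. Fix $0<R<C$ and $\gamma,\zeta\in(0,1)$, and let $1\le u\le k^{1-\zeta}$.*

- *(Upper bound) There are encoders of rate at least $R$ with $P_e\to0$ and $t_u\le(1+\gamma)\,u\log(k/u)/D^*$.*
- *(Lower bound) If $\log n=k^{o(1)}$ and $t_u\le(1-\gamma)\,u\log(k/u)/D^*$, then $P_e\not\to0$.*

*Proof:* See Sec. V. ∎

Since $u\log(k/u)\sim\log\binom ku$, the optimal cost of an update is its description length divided by $D^*$.

### C. The zero-error case

**Theorem 3.** *Suppose $D^*=\infty$ and fix $0<R<C$. There are encoders of rate at least $R$ with $t_1=O(1)$ and $P_e=e^{-\Omega(k)}$.*

*Proof:* See Sec. VI. ∎

## IV. Proof of Theorem 1

### A. Achievability proof

Fix $R'\in(R,C)$. We use the coding theorem in the following form [15]: for large $b$, there is a code for $b$ bits with length at most $b/R'$ and maximal error probability $e^{-\Omega(b)}$. It can be taken linear if $W$ is symmetric.

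Let $a_0,a_1$ attain $D^*$, with output laws $P_0,P_1$. Choose an output $y^\circ$ with $P_1(y^\circ)-P_0(y^\circ)=4\kappa>0$, and set
$$r:=\left\lceil\frac{3D^*}{2\kappa^2}\right\rceil,\qquad s:=\left\lceil\frac{\ell+(|\mathcal Y|+2r+2)\log\ell}{D^*}\right\rceil .$$
Let $q$ be a prime in $[\ell^4,2\ell^4]$. Take an inner code for $b=O(\log\ell)$ bits with maximal error at most $q^{-3}$.

**Encoding.** Arrange the message in arrays, each made of $b$ copies of the plane $\mathbb F_q^2$. Pad the last array with known zeros, of which there are at most $bq^2=o(k)$. Call the $b$ bits above one point a *pillar*. The codeword has two parts.

1. Each pillar is encoded by the inner code.
2. Fix $s$ directions in $\mathbb F_q^2$. In each plane, consider each line $\Lambda$ in these directions. Let $N_\Lambda$ be its number of message bits and $\sigma_\Lambda$ their integer sum. For every integer $m$ with $|m-N_\Lambda/2|\le\sqrt{q\ell}+1$, write $a_1$ at position $(\Lambda,m)$ if $\sigma_\Lambda\ge m$, and $a_0$ otherwise.

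A flip changes one inner codeword and at most one symbol on each of $s$ lines. Thus $t_1\le s+b/R'$, as required by (1). The second part uses $O(s\sqrt{q\ell}/q)=o(1)$ symbols per message bit, so the rate exceeds $R$ for large $k$.

**Pivotal symbols.** By Hoeffding's inequality, all lines satisfy $|\sigma_\Lambda-N_\Lambda/2|\le\sqrt{q\ell}$ except with probability at most $2ke^{-2\ell}=o(\varepsilon)$. Fix a message $x$ with this property.

For a bit $i$ on $\Lambda$, the position $(\Lambda,1+\sigma_\Lambda-x_i)$ exists and holds $a_{x_i}$. Its location depends only on the other bits of $\Lambda$. Let $U_i\sim P_{x_i}^{\otimes s}$ be the outputs at these $s$ positions.

Given an estimate of $x$, let $\hat U_i$ be the outputs at the positions computed from that estimate, with an arbitrary symbol for a position out of range. Two points lie on only one line. Therefore
$$d_H(\hat U_i,U_i)\le\text{the number of wrong bits in the plane of }i. \tag{3}$$

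**Step 0.** Decode the pillars. Put $h=\lceil2\ell/\log q\rceil=o(s)$. An array has at least $h$ wrong pillars with probability at most $(q^2q^{-3})^h\le e^{-2\ell}$. So, except with probability $o(\varepsilon)$, every plane has fewer than $h$ wrong bits.

**Step 1.** Re-estimate all bits in parallel. For bit $i$, compare the frequency of $y^\circ$ in $\hat U_i$ with the midpoint of $P_0(y^\circ)$ and $P_1(y^\circ)$.

Fix $r$ bits of one plane, and delete the lines that contain two of them. Each bit loses fewer than $r$ entries of $U_i$, and all remaining entries are independent. Suppose Step 0 succeeded and all $r$ bits are now wrong. By (3), each of the $r$ remaining counts of $y^\circ$ deviates from its mean, in a specified direction, by at least $2\kappa s-h-r\ge\kappa s$. This has probability at most $e^{-2\kappa^2sr}\le e^{-3\ell}$.

There are at most $kq^{2r}$ choices of the $r$ bits. So, except with probability $o(\varepsilon)$, every plane now has fewer than $r$ wrong bits.

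**Step 2.** Write $Q_v$ for the type of $v\in\mathcal Y^s$. For $\nu\in\{0,1\}$, define
$$\mathcal T_\nu:=\{v:\ sD(Q_v\|P_\nu)\le\ell'\},\qquad \ell':=\ell+(|\mathcal Y|+1)\log(s+1).$$
By the method of types, $U_i\in\mathcal T_{x_i}$ for all $i$, except with probability at most $ke^{-\ell}/(s+1)=o(\varepsilon)$.

We claim that $\mathcal T_0$ and $\mathcal T_1$ are at distance more than $2r$. Otherwise, take $v\in\mathcal T_0$ and $v'\in\mathcal T_1$ that differ in at most $2r$ places. Put in those places a symbol in the supports of both $P_0$ and $P_1$, obtaining a word $v''$. One substitution within the support of $P_\nu$ raises $sD(Q_v\|P_\nu)$ by at most $\log(es/w)$. Hence
$$sD^*\le\max_\nu sD(Q_{v''}\|P_\nu)\le\ell'+2r\log(es/w)=\ell+(|\mathcal Y|+2r+1)\log\ell+O(1).$$
This contradicts the choice of $s$.

The decoder recomputes $\hat U_i$ from the estimate of Step 1 and outputs the $\nu$ for which $\hat U_i$ is within distance $r$ of $\mathcal T_\nu$. By (3) and the claim, this is $x_i$. The total error probability is $o(\varepsilon)$. Searching the inner code and enumerating types take time $\mathrm{poly}(\ell)$ per bit.

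**Linear codes.** If $W$ is symmetric, use a linear inner code and store only the parity of each line. To obtain an entry of $U_i$, take the received parity symbol and apply $\pi$ if the other bits on the line have odd parity. Then $U_i\sim W_{x_i}^{\otimes s}$ and (3) holds. The analysis above applies to every message.

### B. Converse proof

We pass to a slightly better channel $W^\eta$, where $0<\eta\le1/2$. Its output alphabet is the disjoint union $\mathcal Z=\mathcal Y\sqcup\mathcal A$. With probability $\eta$ it reveals its input, and otherwise it acts as $W$. Since $W$ can be simulated from $W^\eta$, the optimal error over $W^\eta$ is at most $P_e$.

The first lemma is a reverse Chernoff bound for one flip.

**Lemma 1.** *There is $K_0=K_0(W)$ such that $d_H(c,c')\le d$ implies*
$$\mathrm{ov}(W^\eta_c,W^\eta_{c'})\ge(1-\eta)^d(d+2)^{-K_0}e^{-D^*d}.$$

The second turns a decoder for $W$ into a very reliable list decoder for $W^\eta$.

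**Lemma 2.** *Let $\psi$ be a decoder for $f$ over $W$, let $\alpha,\beta\in(0,1)$, and define $L$ by*
$$\log L=1+M\log\frac1{\alpha\beta},\qquad M:=\frac{16}{\eta^2w^2}\log\big((n+1)|\mathcal Y|\big).$$
*There are lists $\mathcal L(z)$, $z\in\mathcal Z^n$, of at most $L$ messages each, such that*
$$W_{f(x)}(\psi(Y)=x)\ge\alpha\quad\Longrightarrow\quad W^\eta_{f(x)}(x\notin\mathcal L(Z))\le\beta .$$

The third takes the place of the deletion step in [1]. It shows that the union bound over flips loses only the logarithm of the list size, with no independence assumption.

**Lemma 3.** *Let $(P_x)_{x\in\{0,1\}^k}$ be distributions on a finite set, admitting a decoder with average error at most $\varepsilon$. Let $\mathcal L(z)$ be lists of size at most $L$, where $L\ge1$. Suppose $P_x(x\notin\mathcal L(Z))\le\beta$ for all $x$ in a set $\mathcal G$. Then*
$$2^{-k}\sum_{x\in\mathcal G}\sum_{i=1}^k\big(\mathrm{ov}(P_x,P_{x\oplus e_i})-\beta\big)_+\le2\varepsilon\big(1+\log_2((k+1)L)\big).$$

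*Proofs:* See Appendices A–C. ∎

Let $\psi$ be an optimal decoder over $W$. Let $\mathcal G$ be the set of messages that it decodes correctly with probability at least $\alpha=P_c/2$. This set has density at least $P_c/2$.

For $t\ge1$, let $\phi$ be the fraction of pairs $(x,i)$ with $x\in\mathcal G$ and $d_H(f(x),f(x\oplus e_i))\le t$. Take $\eta=1/(t+1)$ and $P_x=W^\eta_{f(x)}$. By Lemma 1, each such pair has overlap at least
$$\omega:=e^{-1}(t+2)^{-K_0}e^{-D^*t}.$$
Apply Lemma 2 with $\beta=\omega/2$. Since $\log(1/\beta)=O(t)$,
$$1+\log_2((k+1)L)=O\big((t+2)^3\log(k+n)\log(2/P_c)\big).$$
Lemma 3 now gives
$$\phi\,k\,\omega\le P_e\cdot O\big((t+2)^3\log(k+n)\log(2/P_c)\big), \tag{4}$$
with a constant that depends only on $W$.

If $t_1(f)\le t$, then $\phi\ge P_c/2$, and (2) follows. For the lower bound in (1), we may assume $t\le\ell/D^*$. Substituting $P_e\le\varepsilon\le1/2$ and $n\le k/R$ in (2) yields $D^*t\ge\ell-O(\log\ell)$. This proves Theorem 1.

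For Corollary 1, take $t=\lfloor(1-\gamma)\log k/D^*\rfloor$. Then (4) gives $\phi\le k^{-\gamma+o(1)}$, while $P_e\to0$ implies that $\mathcal G$ has density $1-o(1)$. ∎

## V. Proof of Theorem 2

### A. Proof of the upper bound

Let $k_0=\lceil\log^{11}k\rceil$, and split the message into segments with lengths between $k_0$ and $2k_0$. Encode each by Theorem 1, at a rate $R'\in(R,C)$ and with error probability $u/(k\log k)$. This lies in the permitted range. One flip then costs
$$\big(\log(k/u)+O(\log\log k)\big)/D^*.$$
The expected number of wrong bits is at most $u/\log k$. By Markov's inequality, there are at most $h=\lfloor u/\sqrt{\log k}\rfloor$ of them with probability $1-o(1)$.

If $h=0$, we are done. Otherwise, append the syndrome of the message for a shortened BCH code that corrects $h$ errors. It has at most $h\lceil\log_2(k+1)\rceil$ bits [18]. Protect it by any code of constant rate and vanishing maximal error. The decoder uses it to remove the remaining errors.

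The appended part has length $O(u\sqrt{\log k})$, which is both $o(k)$ and $o(u\log(k/u))$. So it may be rewritten entirely at each update.

### B. Proof of the lower bound

The difficulty is that a single flip may cost much more than $t_u/u$. We remove this excess by averaging over a small set of message bits.

For $S\subset[k]$, let $p_j(x)$ be the law of $f_j(x)$ when the bits in $S$ are resampled uniformly. It depends only on the bits outside $S$. For $i\notin S$, define
$$\delta_{j,a}:=p_j(x)(a)-p_j(x\oplus e_i)(a),\qquad \tau_j:=\sum_a\delta_{j,a}^2(1-\delta_{j,a}^2).$$

**Lemma 4.** *Let $t_u(f)\le t$, and let $N\ge2$ be an integer with $uN^2\le k$. There is $r\le uN^2$ such that, for a uniform $(r-1)$-set $S$, uniform $i\notin S$ and uniform $x$,*
$$\mathbb E\,\frac12\sum_{j,a}\delta_{j,a}^2\le\Big(1+\frac2N\Big)\frac tu,\qquad \mathbb E\sum_j\tau_j=O\Big(\frac{t}{u\log N}\Big).$$

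*Proof:* See Appendix D. ∎

Assume that $t:=t_u(f)\le(1-\gamma)u\log(k/u)/D^*$ and that $P_e\to0$. Take $N=\lceil\log k\rceil$, $\eta=1/N$, and $r$ from Lemma 4.

Define a randomized encoder for the bits outside $S$. It draws its symbols independently, the $j$th from
$$\mu_j(x)(a):=p_j(x)(a)^2/\|p_j(x)\|_2^2 .$$
Let $P_x$ be its output law over $W^\eta$.

**Overlaps.** For a pair $(x,i)$, let $J$ be the set of $j$ with $\max_a\delta_{j,a}\ge\frac12$ and $\min_a\delta_{j,a}\le-\frac12$. When $\frac12\le|\delta|\le1$, we have $1\le\delta^2+4\delta^2(1-\delta^2)$. Applying this to two symbols for each $j\in J$ gives
$$|J|\le\frac12\sum_{j,a}\delta_{j,a}^2+2\sum_j\tau_j. \tag{5}$$
By concavity and Lemma 1, the coordinates in $J$ have joint overlap at least $(1-\eta)^{|J|}(|J|+2)^{-K_0}e^{-D^*|J|}$.

Now let $j\notin J$. All entries $\delta_{j,a}$ of one of the two signs have magnitude below $\frac12$, so their squares sum to at most $\frac43\tau_j$. Since $\sum_a\delta_{j,a}=0$, Cauchy–Schwarz gives
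$$\sum_a\delta_{j,a}^2\le\tfrac43(1+|\mathcal A|)\tau_j .$$
The map $p\mapsto p/\|p\|_2$ is $2\sqrt{|\mathcal A|}$-Lipschitz on the simplex. Hence $1-\mathrm{BC}(\mu_j(x),\mu_j(x\oplus e_i))=O(\tau_j)$, and the same bound holds for the output laws.

Any two inputs share an output, so the output affinity is also at least $w/2$. It is therefore at least $e^{-O(\tau_j)}$. The coordinates outside $J$ thus have joint overlap at least $\frac12\exp(-K_1\sum_j\tau_j)$, for some $K_1=K_1(W)$.

Put $\Xi:=D^*|J|+K_1\sum_j\tau_j$. By (5) and Lemma 4, we can fix $S$ such that
$$\mathbb E_{x,i}\,\Xi\le(1-\gamma+o(1))\log(k/u).$$
By Markov's inequality, a fraction at least $\gamma/2-o(1)$ of the pairs have $\Xi\le(1-\gamma/2)\log(k/u)$. For these pairs $|J|=O(\log k)$, and so
$$\mathrm{ov}(P_x,P_{x\oplus e_i})\ge(u/k)^{1-\gamma/2}\,k^{-o(1)}. \tag{6}$$

**Lists.** Call an assignment of the bits outside $S$ *good* if it has an extension $x$ that is decoded correctly over $W$ with probability at least $1/2$. The good assignments have density at least $1-2P_e$.

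For such an extension, resampling $S$ changes at most $tN^2$ coded symbols. Also $1-\mu_j(x)(a)\le|\mathcal A|(1-p_j(x)(a))$. So the distance from the randomized codeword to $f(x)$ is a sum of independent indicators with mean at most $|\mathcal A|tN^2$. By the Chernoff bound, it exceeds
$$m:=\lceil2|\mathcal A|tN^2+\log k\rceil$$
with probability at most $1/k$. We can couple the outputs of the two words so that they agree wherever the inputs agree.

Take the lists of Lemma 2 with $\alpha=1/2$ and $\beta=1/k$. Let $\mathcal L'(z)$ be the union of $\mathcal L(z')$ over all $z'$ with $d_H(z,z')\le m$, with the bits in $S$ discarded. These lists miss a good assignment with probability at most $2/k$. Their sizes are at most $L'$, where
$$\log L'=\log L+m\log(n|\mathcal Z|)\le u\,k^{o(1)}.$$

Apply Lemma 3 to the cube of dimension $k-|S|=(1-o(1))k$, with $\varepsilon=1$ and $\beta=2/k$. By (6),
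$$(\gamma/2-o(1))\,k\,\Big((u/k)^{1-\gamma/2}k^{-o(1)}-2/k\Big)\le u\,k^{o(1)}.$$
Thus $(k/u)^{\gamma/2}\le k^{o(1)}$, contradicting $k/u\ge k^\zeta$. ∎

## VI. Proof of Theorem 3

Fix $R'\in(R,C)$ and $0<\lambda<1/R-1/R'$. By [16], there is $\rho>0$ such that, for large $k$, some binary parity-check matrix $H$ has $k$ columns, at most $\lambda k$ rows, column weights at most $3$, and minimum distance at least $\rho k$.

Split the message into blocks of a constant length $b$. Encode each at rate at least $R'$ with maximal error below $\rho/4$. Append $Hx$, written with two inputs that share no output. The rate is at least $R$ for large $k$, and $t_1\le b/R'+3$.

By Hoeffding's inequality, block decoding leaves fewer than $\rho k/2$ wrong bits except with probability $e^{-\Omega(k)}$. The decoder knows $Hx$ exactly, which then determines $x$. ∎

## VII. Conclusion

We determined the optimal update efficiency on every discrete memoryless channel, for single-bit and multi-bit updates. Its leading term depends on the channel only through $D^*$ and is the same at all positive rates below capacity.

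Three questions remain. First, we do not know the coefficient of the doubly logarithmic term in (1), or its dependence on the gap to capacity. Second, on asymmetric channels our construction is nonlinear and controls only the average error; linear codes or the maximal error criterion may have a different limit. Third, we have not asked the codes to be locally repairable at the same time.

## Appendix: Proofs of Lemmas

### A. Proof of Lemma 1

Positions where $c$ and $c'$ agree have overlap one. Group the other positions by the ordered pair $(c_j,c'_j)$. Consider a group of $m\ge1$ positions with pair $(a,a')$.

Choose $Q$ with $D(Q\|W_a)\le D^*$ and $D(Q\|W_{a'})\le D^*$. Round it to a type $Q_m$, supported within the support of $Q$, with $\|Q_m-Q\|_\infty\le1/m$. Then
$$D(Q_m\|W_a)=D(Q_m\|Q)+\sum_yQ_m(y)\log\frac{Q(y)}{W_a(y)}\le D^*+O(1/m),$$
where we bound $D(Q_m\|Q)$ by the $\chi^2$-divergence. The same holds for $a'$.

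Both product laws are constant on this type class. Over $W^\eta$, the group therefore has overlap at least
$$(1-\eta)^m(m+1)^{-|\mathcal Y|}e^{-D^*m-O(1)}.$$
Multiplying over the at most $|\mathcal A|^2$ groups proves the lemma. ∎

### B. Proof of Lemma 2

Let $T_0$ be the kernel from $\mathcal Z$ to $\mathcal Y$ that keeps each $y\in\mathcal Y$ and replaces a revealed input $a$ by a sample from $W_a$. Let $T$ apply $T_0$ with probability $n/(n+1)$, and otherwise output a uniform symbol. With $A_x=\psi^{-1}(x)$, define
$$\mathcal L(z):=\{x:\ T^{\otimes n}(A_x\mid z)\ge1/L\}.$$
The sets $A_x$ are disjoint, so $|\mathcal L(z)|\le L$.

**One coordinate.** Fix $a\in\mathcal A$ and distributions $V\ll W^\eta_a$ and $Q\ll W_a$. Put $h=D(V\|W_a^\eta)+D(Q\|W_a)$. We claim that some kernel $F$ maps $V$ to $Q$ and satisfies
$$\sum_zV(z)\,D\big(F(\cdot|z)\,\|\,T(\cdot|z)\big)\le Mh+1/n. \tag{7}$$
Let $\Delta=\|V-W^\eta_a\|_1+\|Q-W_a\|_1$. Pinsker's inequality gives $\Delta^2\le4h$.

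If $\Delta>\eta w/2$, take $F(\cdot|z)=Q$ for all $z$. The left side of (7) is at most $\log((n+1)|\mathcal Y|)\le Mh$.

If $\Delta\le\eta w/2$, then $v:=V(a)\ge\eta/2$. Let $F$ keep each $y\in\mathcal Y$, and set
$$F(y|a):=\frac{Q(y)-V(y)}{v}.$$
These numbers sum to one and vanish outside the support of $W_a$. Moreover,
$$v\big(F(y|a)-W_a(y)\big)=\big(Q(y)-W_a(y)\big)-\big(V(y)-(1-\eta)W_a(y)\big)+(\eta-v)W_a(y).$$
Hence $\|F(\cdot|a)-W_a\|_1\le\Delta/v\le w$. So $F(\cdot|a)$ is nonnegative, and $F$ maps $V$ to $Q$. Bounding KL divergence by $\chi^2$-divergence,
$$v\,D\big(F(\cdot|a)\,\|\,W_a\big)\le\frac{\Delta^2}{vw}\le\frac{8h}{\eta w}\le Mh .$$
This bounds the cost relative to $T_0$. Since $T\ge\frac n{n+1}T_0$, passing to $T$ adds at most $1/n$. This proves (7).

**All coordinates.** Let $c=f(x)$, with $W_c(A_x)\ge\alpha$. Let $B=\{z:x\notin\mathcal L(z)\}$, and suppose that $W^\eta_c(B)>\beta$. Put
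$$\mathbf V=W_c^\eta(\cdot\mid B),\qquad \mathbf Q=W_c(\cdot\mid A_x).$$

Generate $(Z_j,Y_j)$ for $j=1,\dots,n$ as follows. Given the past, draw $Z_j$ from $\mathbf V(\cdot\mid Z_{<j})$. Then obtain $Y_j$ from $Z_j$ through the kernel in (7), taken for $a=c_j$, $V=\mathbf V(\cdot\mid Z_{<j})$ and $Q=\mathbf Q(\cdot\mid Y_{<j})$.

By construction, $Z\sim\mathbf V$ and $Y\sim\mathbf Q$. The conditional probability of $Y$ given $Z$ is the product of the successive kernels. Summing (7) and using the chain rule,
$$\mathbb E\,D\big(P_{Y|Z}\,\|\,T^{\otimes n}(\cdot|Z)\big)\le1+M\big(D(\mathbf V\|W^\eta_c)+D(\mathbf Q\|W_c)\big)\le1+M\log\frac1{\alpha\beta}=\log L .$$

On the other hand, $Y\in A_x$ and $Z\in B$ almost surely. So the divergence on the left is almost surely at least $\log(1/T^{\otimes n}(A_x|Z))>\log L$. This is a contradiction. ∎

### C. Proof of Lemma 3

For nonempty $A\subset\{0,1\}^k$, the hypercube edges inside $A$ can be oriented with all out-degrees at most $\log_2|A|$. To see this when $|A|>1$, split $A$ into two nonempty parts according to one coordinate, and orient each part by induction. The edges between the parts form a matching. Direct them out of the smaller part, whose out-degrees are then at most $\log_2(|A|/2)+1$.

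For $x\in\mathcal G$,
$$\big(\mathrm{ov}(P_x,P_{x\oplus e_i})-\beta\big)_+\le\sum_{z:\,x\in\mathcal L(z)}\min\{P_x(z),P_{x\oplus e_i}(z)\}. \tag{8}$$

Fix $z$, and let $\hat x(z)$ be the output of the decoder. Let $A$ consist of $\mathcal L(z)$ and all its neighbors, so that $|A|\le(k+1)L$. Orient its edges as above, and then redirect every edge at $\hat x(z)$ into $\hat x(z)$. That vertex now has out-degree zero, and every other out-degree grows by at most one.

When (8) is summed over $x$ and $i$, the terms for this $z$ involve only edges inside $A$, each at most twice. Bound each minimum by the probability at the tail of the edge. These terms total at most
$$2\big(1+\log_2((k+1)L)\big)\sum_{x\ne\hat x(z)}P_x(z).$$
Since $\sum_z\sum_{x\ne\hat x(z)}P_x(z)\le2^k\varepsilon$, the lemma follows. ∎

### D. Proof of Lemma 4

For $h:\{0,1\}^r\to\{\pm1\}$, let $H(h)=\sum_{|I|\ge2}\hat h(I)^2$ be its Fourier weight above level one. The Friedgut–Kalai–Naor theorem [13] states that, for an absolute constant $K_2$, some $g:\{0,1\}^r\to\{\pm1\}$ depending on at most one variable satisfies $\|h-g\|_2^2\le K_2H(h)$. It implies
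$$\sum_i\hat h(i)^2\big(1-\hat h(i)^2\big)\le2K_2H(h). \tag{9}$$
Indeed, the variables on which $g$ does not depend contribute at most $\|h-g\|_2^2$. If $g$ depends on $i$, then $1-\hat h(i)^2\le2(1-\langle h,g\rangle)=\|h-g\|_2^2$.

Let $h_{j,a}=2\,\mathbb I\{f_j=a\}-1$. Restrict these functions to a uniform $r$-set $U$ of variables, fixing the other bits uniformly. Let $v(r)$ be the expected sum of the variances of the restrictions. Let $H_r$ be the expected sum of their weights above level one.

Let $x'$ be obtained from $x$ by resampling $U$. The triangle inequality gives $d_H(f(x),f(x'))\le t(d_H(x,x')/u+1)$. Thus
$$v(r)=4\,\mathbb E\,d_H(f(x),f(x'))\le\frac{2tr}{u}\Big(1+\frac{2u}{r}\Big). \tag{10}$$

Choose $i\in U$ uniformly and put $S=U\setminus\{i\}$. The level-one coefficient at $i$ of the restricted $h_{j,a}$ is $\pm\delta_{j,a}$. By the law of total variance,
$$\mathbb E\sum_{j,a}\delta_{j,a}^2=v(r)-v(r-1).$$
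The expected level-one weight is $r$ times this quantity, and it equals $v(r)-H_r$. Therefore
$$\mathbb E\sum_{j,a}\delta_{j,a}^2\le\frac{v(r)}r,\qquad \frac{H_r}{r(r-1)}=\frac{v(r-1)}{r-1}-\frac{v(r)}r. \tag{11}$$

Sum the identity in (11) over $uN<r\le uN^2$. By (10), the total is at most $4t/u$. Since $\sum1/(r-1)\ge\log N$ over this range, some $r$ in it satisfies
$$\frac{H_r}{r}\le\frac{4t}{u\log N}.$$
For this $r$, the first claim follows from (10) and (11). By (9), $\mathbb E\sum_j\tau_j\le2K_2H_r/r$, which gives the second. ∎
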